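\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zo}{\{0,1\}}
\newcommand{\cK}{\mathcal K}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\re}{Re}

\title{Size and Margin Bounds for Removing Large Weights\\ from a Threshold Gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldmann, H{\aa}stad and Razborov showed that a threshold gate with arbitrary weights can be replaced by a depth-two circuit with polynomial weights. The cost of this replacement has remained unknown: the best construction uses $\widetilde O(n^5)$ gates, while counting shows only that $\Omega(n/\log n)$ are needed. We prove the following.
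\begin{itemize}
\item When the hidden units may use arbitrary bounded activations, the optimal number of units is $n^2$, up to polylogarithmic factors. The lower bound applies to majority, sigmoid and ReLU units alike.
\item When the hidden units are majority gates, $O(n^{5/2})$ of them suffice.
\item The optimal margin with which weight-$W$ gates can vote for an arbitrary halfspace is $(\log W)/n^{3/2}$, up to a factor $O(\log n)$, for $n^{10}\le W\le 2^{cn}$.
\end{itemize}
For majority gates, the exponent of the size remains open between $2$ and $5/2$. The size lower bound turns a network into an exponential sum in one variable, and then uses products of Fej\'er kernels to show that this sum cannot keep the correct sign.
\end{abstract}

\section{Introduction}

A \emph{halfspace} is a function $f:\zo^n\to\{\pm1\}$ of the form $f(x)=\sgn(w_0+\ip{w,x})$, where the argument is never zero. Integer weights of magnitude $2^{O(n\log n)}$ always suffice \cite{Mur71} and are sometimes necessary \cite{Has94}. A basic theorem of circuit complexity says that one extra layer removes the need for such weights: every halfspace has a depth-two threshold circuit of polynomial size and polynomial weights \cite{GHR92}.

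We study this simulation in a model that allows any activation. A \emph{$(W,V)$-network of size $s$} is a function
\[
F(x)=\sum_{j=1}^s v_j\,G_j(\ip{a_j,x}),\qquad a_j\in\Z^n,\quad |a_j|_\infty\le W,\quad \sum_j|v_j|\le V,
\]
where $W,V$ are positive integers and the functions $G_j:\Z\to[-1,1]$ are arbitrary. It \emph{computes} $f$ if $f(x)F(x)\ge1$ for all $x$. A \emph{$W$-gate} is a function $\sgn(\ip{a,x}+b)$ with $a\in\Z^n$, $|a|_\infty\le W$ and $b\in\Z+\frac12$. As usual, a \emph{depth-two majority circuit} is a network with $W,V\le\poly(n)$ whose units are $W$-gates. A bias or an input wire at the output gate is counted as a unit.

\paragraph{The Cost of the Simulation.}
Goldmann and Karpinski \cite{GK98} made the simulation explicit, Hofmeister \cite{Hof96} simplified it, and Amano and Maruoka \cite{AM05} reduced its size to $\widetilde O(n^5)$ gates. In the other direction, there are $2^{\Theta(n^2)}$ halfspaces and a polynomial-weight gate is described by $O(n\log n)$ bits, so $\Omega(n/\log n)$ gates are needed. We know of no earlier superlinear lower bound. This leaves two questions.
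\begin{itemize}
\item How many small-weight units does it take to replace one large-weight gate?
\item How large a margin can a vote among small-weight gates achieve?
\end{itemize}

\subsection{Our Results}

Our hard instance is the halfspace
\[
f_w(x)=\sgn\ell(x),\qquad \ell(x)=\sum_{i=1}^n w_i\,(x_i-\tfrac12),
\]
with $w$ uniformly random in $[1,2]^n$. All lower bounds below hold simultaneously with probability $1-2^{-\Omega(n)}$ over $w$.

\paragraph{The Number of Units.} We answer the first question for general activations, up to polylogarithmic factors.

\begin{theorem}[see Sections~\ref{sec:upper} and~\ref{sec:size}]\label{thm:size}
Every halfspace is computed by a $(\poly(n),\poly(n))$-network of size $O(n^2)$. For all $W$ and $V$, every $(W,V)$-network computing $f_w$ has size $\Omega\bigl(n^2/\log^9(nWV)\bigr)$.
\end{theorem}

In particular, depth-two majority circuits for $f_w$ need $\Omega(n^2/\log^9n)$ gates. The same is true for sigmoid and ReLU networks with real weights of polynomial magnitude and an inverse-polynomial gap (Corollary~\ref{cor:lip}).

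\paragraph{Majority Gates.} Restricting the activation to a threshold costs at most a further factor $\sqrt n$.

\begin{theorem}[see Section~\ref{sec:upper}]\label{thm:maj}
Every halfspace has a depth-two majority circuit with $O(n^{5/2})$ gates, in which all weights of the output gate are $1$.
\end{theorem}

This halves the exponent of \cite{AM05}, though our construction is randomized and theirs is explicit. We do not determine the exponent for majority gates: our results place it between $2$ and $5/2$.

\paragraph{The Margin.} Let $\gamma_W(f)$ be the largest $\gamma$ for which some distribution on $W$-gates $g$ satisfies $f(x)\E_g g(x)\ge\gamma$ for all $x$. By the minimax theorem, it is also the best correlation with $f$ that $W$-gates can guarantee under every input distribution. We answer the second question up to one logarithm.

\begin{theorem}[see Sections~\ref{sec:upper} and~\ref{sec:margin}]\label{thm:margin}
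There are constants $c,C>0$ such that, for all large $n$ and all $n^{10}\le W\le2^{cn}$,
\[
\gamma_W(f)\ge\frac{c\log W}{n^{3/2}\log n}\quad\text{for every halfspace }f,
\qquad\text{and}\qquad
\gamma_W(f_w)\le\frac{C\log W}{n^{3/2}}.
\]
\end{theorem}

\section{Intuition}

\subsection{Upper Bounds}

As in earlier simulations, we truncate the linear form at each of $O(n)$ scales and test, modulo a prime, whether the truncation is small and positive or small and negative. A modular test ordinarily needs about $n$ thresholds, one for each multiple of the prime that the sum can reach. We choose the representative of each residue at random, with mean zero. Then only $O(\sqrt n)$ multiples are likely to be reached, which gives margin $n^{-3/2}$. False alarms are rare, so $O(n)$ independent repetitions handle all inputs.

\subsection{Lower Bounds}

\paragraph{From Networks to Exponential Sums.} Average a network over the inputs with $\ell(x)\approx u$, for exponentially small $u$. A unit with weight vector $a$ influences this average only at frequencies $t$ for which $tw$ is close, modulo $1$, to a multiple of $a$. For random $w$, these frequencies are generated by $O(\log n)$ numbers per unit. So the network becomes an exponential sum $\varphi(u)$ with few generators, and $\varphi(u)$ has the sign of $u$ across $\Omega(n)$ scales.

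\paragraph{Doubling.} If there are far fewer than $n^2$ units, then at a typical scale far fewer than $n$ of them are relevant. At a much coarser scale, we can then find positive and negative shifts that those units do not notice. Any gap between two values of $\varphi$ created at the fine scale reappears after either shift. One shift makes both values positive and the other makes both negative, so the gap doubles. After $O(\log n)$ rounds it exceeds the total weight of the output gate.

\paragraph{The Margin.} For a threshold gate, a sumset argument shows that only an $O(1/\sqrt n)$ fraction of its Fourier expansion, per dyadic range, can align with $\ell$. Averaging over $\Omega(n)$ scales gives the remaining factor $1/n$.

\subsection{Related Work}

The use of truncations and primes comes from \cite{GHR92,GK98,Hof96}, and random primes appear in Nisan's communication protocols for threshold gates \cite{Nis93}. Sampling $O(n)$ times to handle all inputs is standard \cite{BS92}.

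Sherstov \cite{She13} used Fourier analysis of a random halfspace to prove lower bounds on rational approximation. Our condition on $w$ is a bound on its least common denominator in the sense of Rudelson and Vershynin \cite{RV08}. The sumset step in Section~\ref{sec:margin} is in the spirit of Hal\'asz \cite{Hal77}, and the margin bound is a discriminator argument \cite{HMPST93}. Dissociated sets and positive trigonometric products are standard tools of additive combinatorics \cite{TV06}. The doubling step is modelled on the classical proof that decision lists need exponential weights \cite{MK61}.

\subsection{Discussion}

Two questions remain. The first is whether majority gates need the extra factor $\sqrt n$ of Theorem~\ref{thm:maj}. An argument that applies to all activations cannot show this, by Theorem~\ref{thm:size}. The second is to prove a nearly quadratic lower bound for an explicit halfspace. It would suffice to construct a vector satisfying \eqref{eq:generic} below.

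\section{Preliminaries}

\textbf{Notation.} Throughout, $n$ is sufficiently large, logarithms are in base two, and $c,C$ denote positive absolute constants. Expectations over $x$ are uniform on $\zo^n$. We write $e(u)=\exp(2\pi iu)$ and $\widehat g(t)=\int g(u)e(-tu)\,du$. For $u\in\R^n$, let $\|u\|$ be the Euclidean distance from $u$ to $\Z^n$. Since $|\cos\pi y|\le\exp(-4y^2)$ for $|y|\le\frac12$,
\begin{equation}\label{eq:char}
|\E e(\ip{u,x})|=\prod_i|\cos\pi u_i|\le\exp(-4\|u\|^2).
\end{equation}

Fix an even Schwartz function $\Theta\ge0$ such that $\widehat\Theta$ is supported in $[-1,1]$ and $0\le\widehat\Theta\le\widehat\Theta(0)=1$. For example, take a multiple of $\zeta^2$, where $\widehat\zeta$ is an even nonnegative smooth bump on $[-\frac12,\frac12]$.

\subsection{Generic Weights}

Set $\delta=10^{-3}$ and $N=4\lfloor\delta^2n/16\rfloor$. Call $w\in[1,2]^n$ \emph{generic} if $\ell$ does not vanish on $\zo^n$ and
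\begin{equation}\label{eq:generic}
\|tw\|\ge\delta\sqrt n\qquad\text{whenever }\tfrac14\le|t|\le2^{\delta n}.
\end{equation}

\begin{lemma}
A uniformly random $w\in[1,2]^n$ is generic with probability $1-2^{-\Omega(n)}$.
\end{lemma}

\begin{proof}
Almost surely $\ell$ does not vanish. Fix $t\ge\frac14$. Each $tw_i$ lies within $3\delta$ of an integer with probability at most $6\delta(t+2)/t\le54\delta$. If $\|tw\|\le2\delta\sqrt n$, then this happens for at least $n/2$ coordinates, an event of probability at most $2^n(54\delta)^{n/2}\le2^{-n}$. Take a union bound over a $\delta/2$-net of $[\frac14,2^{\delta n}]$, and use $|w|_2\le2\sqrt n$.
\end{proof}

In the lower bounds we fix a generic $w$. For $|t|<\frac14$ we have $\|tw\|=|t||w|_2\ge|t|\sqrt n$. Hence
\begin{equation}\label{eq:small}
|t|\le2^{\delta n}\ \text{ and }\ \|tw\|<\delta\sqrt n
\quad\Longrightarrow\quad
|t|<\tfrac14\ \text{ and }\ |t|\le\|tw\|/\sqrt n.
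\end{equation}

\begin{lemma}\label{lem:bump}
Let $u\in\R^n$ and $0<\rho\le\delta\sqrt n/3$. The set $E=\{t\in[-2^N,2^N]:\|u+tw\|\le\rho\}$ has diameter at most $2\rho/\sqrt n$, and
\[
\int_{[-2^N,2^N]\setminus E}\exp(-4\|u+tw\|^2)\,dt\le e^{-4\rho^2}+2^{-N}.
\]
\end{lemma}

\begin{proof}
For $t,t'\in E$, apply \eqref{eq:small} to $t-t'$. This proves the first claim. It also shows that the points with $\|u+tw\|\le\delta\sqrt n/3$ have measure at most $1$, so those outside $E$ contribute at most $e^{-4\rho^2}$. All other points contribute at most $2^{N+1}e^{-4\delta^2n/9}\le2^{-N}$.
\end{proof}

\begin{lemma}\label{lem:density}
Let $\Psi\ge0$ be a fixed nonzero even Schwartz function with $\widehat\Psi$ supported in $[-2,2]$. For $N/2\le k\le N$ and $|u|\le2^{-N/2}$,
\[
\E\bigl[2^k\Psi(2^k(\ell(x)-u))\bigr]=\Omega(1/\sqrt n).
\]
\end{lemma}

\begin{proof}
By Fourier inversion, the expectation equals
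\[
\int\widehat\Psi(t/2^k)\cos(2\pi tu)\prod_i\cos(\pi tw_i)\,dt.
\]
The integrand is nonnegative for $|t|\le\frac14$, and is $\Omega(1)$ for $|t|\le1/(4\sqrt n)$. By \eqref{eq:char} and \eqref{eq:generic}, the range $|t|>\frac14$ contributes $O(2^Ne^{-4\delta^2n})=O(2^{-N})$.
\end{proof}

\section{Upper Bounds via Unbiased Residues}\label{sec:upper}

Let $f$ be any halfspace, and put $m=n+1$ and $x_0=1$. By \cite{Mur71}, after scaling, $f=\sgn h$ for an integer form $h(x)=\sum_{i=0}^nh_ix_i$ with
\[
|h(x)|\ge2m\ \text{ for all }x,\qquad \sum_i|h_i|\le2^\beta,\qquad 2n\le\beta=O(n\log n).
\]
Fix an integer base $D$ with $n\le D\le2^{n/2}$. Let
\[
K=\lfloor\beta/\log D\rfloor+1,\qquad U=3mD,\qquad H=2\lceil\sqrt m\,\rceil,\qquad I=[m,U]\cap\Z.
\]
Choose $P>2U$ such that $[P,2P]$ contains at least $16KU(\beta+2)$ primes. By Chebyshev's estimate, we may take $P=O(KU\beta\log(KU\beta))$.

For $0\le k<K$, define $h^{(k)}(x)=\sum_i\lfloor h_i/D^k\rfloor x_i$, so that $|h^{(k)}(x)-h(x)/D^k|<m$. Two facts follow for every $x$.
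\begin{itemize}
\item For all $k$, we have $-f(x)h^{(k)}(x)\notin I$.
\item Let $k(x)$ be the scale with $2m\le|h(x)|/D^{k(x)}<2mD$. Then $f(x)h^{(k(x))}(x)\in I$.
\end{itemize}

\paragraph{The Test at Scale $k$.} Pick a uniformly random prime $p\in[P,2P]$, and let $r_i\in[0,p)$ be the residue of $\lfloor h_i/D^k\rfloor$ modulo $p$. Independently for each $i$, put $a_i=r_i-p$ with probability $r_i/p$, and $a_i=r_i$ otherwise. Define
\[
A(x)=\sum_{i=0}^na_ix_i,\qquad J=\bigcup_{|j|\le H}(I+jp),\qquad T_k(x)=\mathbf 1[A(x)\in J]-\mathbf 1[-A(x)\in J].
\]
Then $A(x)\equiv h^{(k)}(x)\pmod p$. Since $p>2U$, the intervals making up $J$ and $-J$ are pairwise disjoint. Twice the indicator of an interval is a sum of two gates. Thus $2T_k$ is a sum of $4(2H+1)$ gates, with weights at most $2P$.

\begin{lemma}\label{lem:test}
For every $x$, we have $\Pr[f(x)T_{k(x)}(x)=1]\ge\frac{15}{16}$. For every $x$ and $k$, we have $\Pr[f(x)T_k(x)=-1]\le\frac1{16K}$.
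\end{lemma}

\begin{proof}
Given $p$, each $a_i$ has mean zero and variance at most $p^2/4$. By Chebyshev's inequality, $|A(x)|\le Hp$ with probability at least $\frac{15}{16}$. At scale $k(x)$, the integer $f(x)A(x)$ is congruent to an element of $I$, so on this event it lies in $J$.

If $f(x)T_k(x)=-1$, then $p$ divides $f(x)h^{(k)}(x)+u$ for some $u\in I$. These are at most $U$ nonzero integers, each of magnitude at most $2^{\beta+2}$. Together they have at most $U(\beta+2)$ prime factors.
\end{proof}

\begin{proof}[Proof of the first bound in Theorem~\ref{thm:margin}]
Take $D=\lfloor\sqrt W\rfloor$. Then $K=O(n\log n/\log W)$, and $2P=O(n^4\log n\cdot\sqrt W)$ is at most $W$. By Lemma~\ref{lem:test}, $f(x)\E\sum_kT_k(x)\ge\frac78$ for every $x$. A uniformly random one of the $4(2H+1)K$ gates in these random tests therefore has margin $\Omega(1/(K\sqrt n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maj} and the upper bound in Theorem~\ref{thm:size}]
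Take $D=n$, so $K=O(n)$ and $P=O(n^4\log^2n)$. Let $F$ be the sum of $8n$ independent copies of each test $T_k$, and fix $x$.

By Hoeffding's inequality, at least $4n$ tests at scale $k(x)$ output $f(x)$, except with probability $e^{-3n}$. The number of tests that output $-f(x)$ is a sum of independent indicators with mean at most $n/2$. By the Chernoff bound, it is at most $2n$ except with probability $(e^3/4^4)^{n/2}\le e^{-1.2n}$.

A union bound gives a choice with $f(x)F(x)\ge2n$ for all $x$. Each test is a function of one linear form, so $F$ is a network of size $8nK=O(n^2)$. Moreover, $2F$ is a sum of $O(n^{5/2})$ gates.
\end{proof}

\section{The Size Lower Bound}\label{sec:size}

For a finite family $\Lambda$ of real numbers, possibly with repetitions, write
\[
\ip\Lambda_H=\Bigl\{\sum_{\lambda\in\Lambda}n_\lambda\lambda\ :\ n_\lambda\in\Z,\ |n_\lambda|\le H\Bigr\}.
\]
The heart of the proof is the following statement in one variable.

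\begin{proposition}\label{prop:onedim}
Let $L$ be a sufficiently large integer, and let $L^3\le M\le2^L$. Let $B_1,\dots,B_s$ be families of at most $L$ real numbers each. Let $\varphi(u)=\sum_tc_te(tu)$, where $t$ ranges over $\bigcup_j\ip{B_j}_1$ and $\sum_t|c_t|\le2^L$. If
\[
\sgn(u)\re\varphi(u)\ge1\qquad\text{for }1\le|u|\le2^M,
\]
then $s=\Omega(M^2/L^9)$.
\end{proposition}

\subsection{From Networks to Exponential Sums}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:size}, given Proposition~\ref{prop:onedim}]
Let $F$ compute $f_w$, and put $L=\lceil3\log(nWV)\rceil$. We may assume $L\le n^{1/4}$, since otherwise the claimed bound is $O(1)$. Define
\[
\Phi(u)=\E\bigl[F(x)\,2^N\Theta(2^N(\ell(x)-u))\bigr].
\]

\emph{The sign of $\Phi$.} Suppose $2^{-3N/4}\le|u|\le2^{-N/2}$. If $\ell(x)$ and $u$ have the same sign, then $\sgn(u)F(x)\ge1$. Otherwise $|\ell(x)-u|\ge2^{-3N/4}$, and the kernel is $O(2^{-N})$ because $\Theta$ decays rapidly. Since $|F|\le V$, Lemma~\ref{lem:density} gives
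\begin{equation}\label{eq:sign}
\sgn(u)\Phi(u)\ge c/\sqrt n-O(V2^{-N})=\Omega(1/\sqrt n).
\end{equation}

\emph{The frequencies of $\Phi$.} Put $q=2nW+1$. For integers $|y|\le nW$, the discrete Fourier expansion gives $G_j(y)=\sum_\theta b_{j,\theta}e(\theta y)$, where $\theta\in\{0,\frac1q,\dots,\frac{q-1}q\}$ and $|b_{j,\theta}|\le1$. Hence
\[
\Phi(u)=\sum_{j,\theta}v_jb_{j,\theta}\int\widehat\Theta(t/2^N)\,e(-tu)\,\E e\bigl(t\ell(x)+\theta\ip{a_j,x}\bigr)\,dt.
\]
By \eqref{eq:char}, the inner expectation has modulus at most $\exp(-4\|\theta a_j+tw\|^2)$.

Let $\rho=\delta\sqrt n/(3L)$. Call $\theta$ \emph{active} for $j$ if $\|\theta a_j+tw\|\le\rho$ for some $|t|\le2^N$, and fix one such $t=t_{j,\theta}$. By Lemma~\ref{lem:bump}, the integral indexed by $(j,\theta)$ equals
\[
z_{j,\theta}\,e(-t_{j,\theta}u)+O\bigl(|u|+e^{-4\rho^2}+2^{-N}\bigr),
\]
where $z_{j,\theta}$ does not depend on $u$ and $|z_{j,\theta}|\le1$. The first term is absent if $\theta$ is not active.

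\emph{Few generators.} For each $j$, take a maximal set $S_j$ of active values whose subset sums are distinct modulo $1$. Then $|S_j|\le\log q\le L-1$. By maximality, every active $\theta$ satisfies
\[
\theta\equiv\sum_{\eta\in S_j}\varepsilon_\eta\eta\pmod1\qquad\text{for some }\varepsilon_\eta\in\{0,\pm1\}.
\]
Put $t'=t_{j,\theta}-\sum_\eta\varepsilon_\eta t_{j,\eta}$. As $a_j$ is an integer vector, $\|t'w\|\le L\rho<\delta\sqrt n$. Also $|t'|\le L2^N\le2^{\delta n}$, so \eqref{eq:small} gives $|t'|<\frac14$. We may therefore replace $t_{j,\theta}$ by $\sum_\eta\varepsilon_\eta t_{j,\eta}$, at the cost of another error $O(|u|)$.

For $|u|\le2^{-N/2}$, the total error is $O\bigl(qV(2^{-N/2}+e^{-4\rho^2})\bigr)$. This is $o(1/\sqrt n)$, because $\rho^2=\Omega(\sqrt n)$ and $qV\le2^L$. Multiply the resulting exponential sum by $C\sqrt n$ and replace $u$ by $2^{-3N/4}u$. By \eqref{eq:sign}, it satisfies the hypotheses of Proposition~\ref{prop:onedim} with
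\[
M=N/4,\qquad B_j=\bigl(2^{-3N/4}t_{j,\eta}\bigr)_{\eta\in S_j},\qquad \sum_t|c_t|\le C\sqrt n\,qV\le2^L.
\]
Thus $s=\Omega(n^2/L^9)$.
\end{proof}

\subsection{Shifts That Chosen Frequencies Do Not Notice}

We now prove Proposition~\ref{prop:onedim}. Put $X=2^{4L}$. For a probability measure $\nu$ on $\R$, write $\widetilde\nu(t)=\int e(tu)\,d\nu(u)$. Given a family $\Lambda$ and a scale $R\ge1$, we use two definitions.
\begin{itemize}
\item $R$ is \emph{clear} if no $\gamma\in\ip\Lambda_{L^2X}$ satisfies $\frac1{2X^2R}\le|\gamma|\le\frac2R$.
\item A number $t$ is \emph{resonant at $R$} if some $\gamma\in\ip\Lambda_X$ satisfies $\frac1{X^2R}\le|t+\gamma|\le\frac1R$.
\end{itemize}

\begin{lemma}\label{lem:probe}
If $R$ is clear, there are probability measures $\nu_+$ and $\nu_-$ such that:
\begin{enumerate}
\item[(a)] $\int(u\mp XR)^2\,d\nu_\pm(u)\le CR^2$;
\item[(b)] $|\widetilde\nu_+(t)-\widetilde\nu_-(t)|\le C/X$ whenever $t$ is not resonant at $R$;
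\item[(c)] $|\widetilde\nu_\pm(t)-1|\le CL/\sqrt X$ whenever $t\in\ip B_1$ for some $B\subseteq\Lambda$ with $|B|\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega(k)=\max\{0,1-|k|/X\}$, and consider the product of Fej\'er kernels
\[
\Pi(u)=\prod_{\lambda\in\Lambda}\sum_{k\in\Z}\omega(k)e(k\lambda u)=\sum_{\gamma\in\ip\Lambda_X}\alpha_\gamma e(\gamma u).
\]
Both the function $\Pi$ and its coefficients $\alpha_\gamma$ are nonnegative. For $\sigma\in\{0,\pm1\}$, define
\begin{equation}\label{eq:I}
I_\sigma(t)=\int\Theta(u/R-\sigma X)\,\Pi(u)\,e(tu)\,du
=R\sum_\gamma\alpha_\gamma\,\widehat\Theta(R(t+\gamma))\,e(\sigma XR(t+\gamma)).
\end{equation}
Then $0\le I_0(t)\le I_0(0)$ and $I_0(0)>0$. Let $\nu_\pm$ have density proportional to $\Theta(u/R\mp X)\Pi(u)$.

Suppose $t$ is not resonant. Every nonzero term of \eqref{eq:I} then has $|R(t+\gamma)|<X^{-2}$, so $|I_{\pm1}(t)-I_0(t)|\le(2\pi/X)I_0(0)$. Since $R$ is clear, $0$ and the members of $\Lambda$ are not resonant. In particular $I_{\pm1}(0)=(1+O(1/X))I_0(0)$. Consequently,
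\begin{equation}\label{eq:nu}
\widetilde\nu_\pm(t)=I_0(t)/I_0(0)+O(1/X)\qquad\text{for non-resonant }t.
\end{equation}
This proves (b).

For (a), use \eqref{eq:I} at $t=0$ with $v^2\Theta(v)$ in place of $\Theta(v)$. The Fourier transform of this function is bounded and supported in $[-1,1]$. Every $\gamma$ that contributes has $|R\gamma|<X^{-2}$, and hence $\widehat\Theta(R\gamma)\ge\frac12$. So the integral is $O(I_0(0))$, which proves (a).

For (c), fix $\lambda\in\Lambda$ and let $\Pi'$ be $\Pi$ with the factor for $\lambda$ removed. Put
\[
g(k)=\int\Theta(u/R)\,\Pi'(u)\,e(k\lambda u)\,du.
\]
This sequence is even and nonnegative, and $I_0(0)=\sum_k\omega(k)g(k)\ge g(0)$. By evenness,
\[
I_0(\lambda)=\sum_k\frac{\omega(k-1)+\omega(k+1)}2\,g(k)=I_0(0)-\frac{g(0)-g(X)}X\ge\Bigl(1-\frac1X\Bigr)I_0(0).
\]
Together with \eqref{eq:nu}, this gives $\int|e(\lambda u)-1|^2\,d\nu_\pm=O(1/X)$. If $t\in\ip B_1$, then $|e(tu)-1|\le\sum_{\lambda\in B}|e(\lambda u)-1|$. Now (c) follows from the Cauchy--Schwarz inequality.
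\end{proof}

\subsection{Counting Scales}

We use the scales $R_k=X^{5k}$, for integers $0\le k<M/(20L)$.

\begin{lemma}\label{lem:count}
Fix a family $\Lambda$.
\begin{enumerate}
\item[(a)] At most $6L|\Lambda|$ of these scales are not clear.
\item[(b)] If $|B|\le L$, then $\ip B_1$ has a resonant element at fewer than $L^2$ clear scales.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $b$ scales are not clear, and pick a witness $\gamma$ for each. Successive witnesses decrease in magnitude by a factor of at least $X^3/4$, so their $2^b$ subset sums are distinct. These sums lie in $\ip\Lambda_{bL^2X}$. As $b\le2^L$, we obtain $2^b\le(2bL^2X+1)^{|\Lambda|}\le2^{6L|\Lambda|}$.

(b) Suppose there are $L^2$ such scales $R_k$. For each, choose $t_k\in\ip B_1$ and $\gamma_k\in\ip\Lambda_X$ such that $\tau_k=t_k+\gamma_k$ has magnitude in $[\frac1{X^2R_k},\frac1{R_k}]$. The subset sums of the $t_k$ lie in $\ip B_{L^2}$, which has at most $(2L^2+1)^L<2^{L^2}$ elements. So $\sum_k\varepsilon_kt_k=0$ for some $\varepsilon_k\in\{0,\pm1\}$, not all zero. Then
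\[
\sum_k\varepsilon_k\tau_k=\sum_k\varepsilon_k\gamma_k\in\ip\Lambda_{L^2X}.
\]
Let $k$ be the least index with $\varepsilon_k\ne0$. The later terms on the left have total magnitude at most $2/(X^5R_k)$. So the sum has magnitude in $[\frac1{2X^2R_k},\frac2{R_k}]$, contradicting that $R_k$ is clear.
\end{proof}

\subsection{The Doubling Argument}

\begin{proof}[Proof of Proposition~\ref{prop:onedim}]
Put $r=L+2$ and $Q=\lfloor M/(20Lr)\rfloor=\Theta(M/L^2)$. Suppose for contradiction that
\[
s\le\frac{Q^2}{24rL^4}.
\]
The right side is $\Theta(M^2/L^9)$, so a contradiction proves the proposition. Divide $R_0,\dots,R_{rQ-1}$ into $r$ consecutive groups of $Q$ scales. Each of these scales satisfies $2XR_k\le2^M$.

\emph{The construction.} We build probability measures $\mu_i^+,\mu_i^-$ for $0\le i\le r$, and mark some indices $j\in[s]$ along the way. Initially both measures are the point mass at $0$, and no index is marked. Each round marks at most $2sL^2/Q$ indices.

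In round $i$, let $\Lambda$ be the union of the families $B_j$ whose indices are already marked. Then $|\Lambda|\le2rsL^3/Q\le Q/(12L)$. By Lemma~\ref{lem:count}(a), at least $Q/2$ scales in the $i$-th group are clear. By Lemma~\ref{lem:count}(b) and averaging, at one such scale $R$ there are at most $2sL^2/Q$ indices $j$ for which $\ip{B_j}_1$ has a resonant element. Take $\nu_\pm$ from Lemma~\ref{lem:probe} for this $\Lambda$ and $R$, set
\[
\mu_i^+=\mu_{i-1}^+*\nu_+,\qquad \mu_i^-=\mu_{i-1}^-*\nu_-,
\]
and then mark those indices.

\emph{Earlier gaps are preserved.} Call a frequency of $\varphi$ marked if it lies in $\ip{B_j}_1$ for some marked $j$. Let $\Delta_i=\widetilde\mu_i^+-\widetilde\mu_i^-$. Since
\[
\Delta_i=\Delta_{i-1}\widetilde\nu_++\widetilde\mu_{i-1}^-\,(\widetilde\nu_+-\widetilde\nu_-),
\]
Lemma~\ref{lem:probe}(b) and induction give $|\Delta_i(t)|\le Ci/X$ for every frequency $t$ that is unmarked after round $i$.

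Write $\varphi[\mu]=\re\int\varphi\,d\mu$ and $S_i=\varphi[\mu_i^+]-\varphi[\mu_i^-]$. We use the bound above for frequencies unmarked before round $i$, and Lemma~\ref{lem:probe}(c) for the others. For either sign $\sigma$, this gives
\begin{equation}\label{eq:preserve}
\begin{split}
\bigl|\varphi[\mu_{i-1}^+*\nu_\sigma]-\varphi[\mu_{i-1}^-*\nu_\sigma]-S_{i-1}\bigr|
&\le\sum_t|c_t|\,|\Delta_{i-1}(t)|\,|\widetilde\nu_\sigma(t)-1|\\
&\le2^L\cdot O(L/\sqrt X)\le\tfrac18.
\end{split}
\end{equation}

\emph{The new shift determines the sign.} All earlier scales are at most $R/X^5$. By Lemma~\ref{lem:probe}(a) and the triangle inequality in $L^2$, a sample from $\mu_{i-1}^\pm$ has second moment at most $R^2$. By Chebyshev's inequality, a sample $u$ from $\mu_{i-1}^\pm*\nu_\sigma$ satisfies $|u-\sigma XR|\le XR/2$ except with probability $O(X^{-2})$. On this event $1\le\sigma u\le2^M$. Since $|\varphi|\le2^L$ everywhere, the hypothesis on $\varphi$ gives
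\begin{equation}\label{eq:signs}
\varphi[\mu_{i-1}^-*\nu_+]\ge\tfrac12,\qquad \varphi[\mu_{i-1}^+*\nu_-]\le-\tfrac12.
\end{equation}

\emph{The gap doubles.} Combining \eqref{eq:preserve} and \eqref{eq:signs},
\[
\varphi[\mu_i^+]\ge S_{i-1}+\tfrac38,\qquad \varphi[\mu_i^-]\le-S_{i-1}-\tfrac38.
\]
Thus $S_i\ge2S_{i-1}+\frac34$. As $S_0=0$, we get $S_r\ge\frac34(2^{L+2}-1)>2^{L+1}$. This contradicts $|\varphi|\le2^L$.
\end{proof}

\begin{corollary}\label{cor:lip}
Fix an integer $d\ge1$ and a $1$-Lipschitz function $\phi$, such as the sigmoid or the ReLU. Suppose that $F(x)=v_0+\sum_{j=1}^sv_j\phi(\ip{a_j,x}+b_j)$ has real parameters of magnitude at most $n^d$, and that $f_w(x)F(x)\ge n^{-d}$ for all $x$. Then $s=\Omega_d(n^2/\log^9n)$.
\end{corollary}

\begin{proof}
We may assume $s\le n^2$. Round the entries of each $a_j$ to multiples of $n^{-2d-4}$. This changes $F$ by at most $n^{-d-1}$. Each unit is now a polynomially bounded function of an integer linear form with polynomial weights. After rescaling, we obtain a $(\poly(n),\poly(n))$-network of size $s+1$ that computes $f_w$, and Theorem~\ref{thm:size} applies.
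\end{proof}

\section{The Optimal Margin}\label{sec:margin}

It remains to prove the second bound in Theorem~\ref{thm:margin}. Assume $W\le2^{N/8}$. Fix a $W$-gate $g(x)=\sgn y$, where $y=\ip{a,x}+b$. Reducing the bias if $g$ is constant, we may assume $|y|\le2nW+1$. Put $A=\sqrt n\,W$, so that $|a|_2\le A$. For an integer $1\le r\le r_0:=\lfloor\delta\sqrt n/8\rfloor$, let
\[
E_r=\bigl\{\theta\in(0,\tfrac12]\ :\ \|\theta a+tw\|\le r\text{ for some }t\text{ with }A+1<|t|\le2^N\bigr\}.
\]

\subsection{Few Frequencies of a Gate Align with the Halfspace}

\begin{lemma}\label{lem:sparse}
$\displaystyle\int_{E_r}\frac{d\theta}\theta\le\frac{Cr\log(nW)}{\sqrt n}$.
\end{lemma}

\begin{proof}
Define
\[
d(\theta)=\inf_{t\in\R}\bigl(\|\theta a+tw\|+|t|/2^N\bigr).
\]
This function is even and subadditive. It satisfies $d(\theta)\le A|\theta|$, so it is continuous. On $E_r$ it is at most $r+1$.

We claim that if $\theta\in E_r$, then $d$ reaches the value $\delta\sqrt n/4$ on $[0,\theta]$. Suppose not, and let $t$ witness that $\theta\in E_r$. Take $0=\theta_0<\dots<\theta_J=\theta$, with steps at most $1/A$ and $J\le A+1$. Choose $t_0=0$, $t_J=t$, and intermediate values $t_j$ such that
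\[
\|\theta_ja+t_jw\|+|t_j|/2^N<\delta\sqrt n/4\qquad(0\le j\le J).
\]
Then $|t_{j+1}-t_j|\le\sqrt n\,2^N$ and $\|(t_{j+1}-t_j)w\|\le\delta\sqrt n/2+1<\delta\sqrt n$. By \eqref{eq:small}, $|t_{j+1}-t_j|<\frac14$. Hence $|t|\le J/4\le A+1$, a contradiction. This proves the claim.

The claim gives $E_r\subseteq[1/A,\frac12]$, so only $O(\log(nW))$ dyadic intervals $(\xi/2,\xi]$ meet $E_r$. Fix one. By the claim and continuity, there are at least $\delta\sqrt n/(20r)$ points $\psi_i\in[0,\xi]$ with $d(\psi_i)=(2r+3)i$, for $i=0,1,\dots$.

For $i\ne j$, subadditivity gives $d(\psi_i-\psi_j)\ge2r+3$. On the other hand, $d\le2r+2$ on $E_r-E_r$. So the translates of $E_r\cap(\xi/2,\xi]$ by the points $\psi_i$ are disjoint subsets of $(0,2\xi]$. This set therefore has measure $O(\xi r/\sqrt n)$, and contributes $O(r/\sqrt n)$ to the integral.
\end{proof}

\subsection{The Discriminator}

\begin{proof}[Proof of the second bound in Theorem~\ref{thm:margin}]
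Put $\kappa(u)=u\Theta(u)$ and $\cK(u)=\sum_{k=N/2}^N2^k\kappa(2^ku)$. Every summand is zero or has the sign of $u$. Apply Lemma~\ref{lem:density} to $\Psi=\kappa^2/\sup|\kappa|$, which is at most $|\kappa|$. We get
\begin{equation}\label{eq:mass}
\E\bigl[f_w(x)\cK(\ell(x))\bigr]=\E|\cK(\ell(x))|=\Omega(N/\sqrt n)=\Omega(\sqrt n).
\end{equation}

The function $\widehat\kappa$ is smooth, odd and supported in $[-1,1]$. Hence $\widehat\cK$ is supported in $[-2^N,2^N]$, and
\[
|\widehat\cK(t)|\le C\min\{1,|t|2^{-N/2}\}.
\]
We now bound
\[
\E\bigl[g(x)\cK(\ell(x))\bigr]=\int\widehat\cK(t)\,\E\bigl[g(x)e(t\ell(x))\bigr]\,dt.
\]
The range $|t|\le A+1$ contributes $O(A^22^{-N/2})=2^{-\Omega(n)}$. In the remaining range, we use the Dirichlet kernel identity
\[
\sgn y=2\int_0^{1/2}\frac{\sin(2\pi\theta y)}{\sin(\pi\theta)}\,d\theta\qquad(y\in\Z+\tfrac12).
\]
The integrand is $O(nW)$, so $\theta\le2^{-2N}$ contributes $O(nW2^{-N})=2^{-\Omega(n)}$ in total. By \eqref{eq:char} and the symmetry $t\mapsto-t$, the rest is at most
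\[
C\int_{2^{-2N}}^{1/2}\frac{d\theta}\theta\int_{A+1<|t|\le2^N}\exp(-4\|\theta a+tw\|^2)\,dt.
\]
Split the inner integral according to the least integer $r\ge1$ with $\|\theta a+tw\|\le r$. By Lemma~\ref{lem:bump}, it is at most
\[
\sum_{r=1}^{r_0}\mathbf 1[\theta\in E_r]\,\frac{2r}{\sqrt n}\,e^{-4(r-1)^2}+e^{-4r_0^2}+2^{-N}.
\]
Integrating over $\theta$ and using Lemma~\ref{lem:sparse},
\[
\bigl|\E[g(x)\cK(\ell(x))]\bigr|\le\frac{C\log(nW)}n\sum_{r\ge1}r^2e^{-4(r-1)^2}+2^{-\Omega(n)}=O\Bigl(\frac{\log(nW)}n\Bigr).
\]

Finally, suppose a distribution on $W$-gates satisfies $f_w(x)\E_gg(x)\ge\gamma$ for all $x$. Multiply by $|\cK(\ell(x))|$ and average over $x$. Together with \eqref{eq:mass}, the last estimate gives $\gamma=O(\log(nW)/n^{3/2})$.
\end{proof}

\end{document}
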